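\documentclass[nofootinbib,amsmath,amssymb,aps]{revtex4-2}

\usepackage[hidelinks]{hyperref}

\begin{document}

\title{An Improvement of the {\bf AmpRed} Algorithm: Analytic Continuation without a Definiteness Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The algorithm of {\bf AmpRed} crosses a branch point in a Feynman parameter directly when the terms containing that parameter have a definite sign. We remove this condition, at any loop order and without an additional scale. If one of the two merged lines has a generic mass, or if the kinematics is generic in a family with a Euclidean region, the physical branch is given by the sign of a ratio of two series coefficients. At special kinematics, no contour need give the physical branch. For this case we derive an exact connection formula, which is complete away from the Landau singularities of the original integral.
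\end{abstract}

\maketitle

{\bf AmpRed}~\cite{Chen:2024xwt} is a package by W.~Chen that reduces and evaluates multi-loop integrals in the Feynman-parameter representation. It computes master integrals by the recursion of ref.~\cite{Chen:2023hmk}, which combines integration-by-parts (IBP) identities~\cite{Chetyrkin:1981qh,Laporta:2000dsw} with differential equations~\cite{Kotikov:1990kg,Gehrmann:1999as} in a ratio of Feynman parameters. This paper concerns the branch points met in that recursion.

The integrals in question are
\begin{equation}\label{eq:I}
I=\frac{\Gamma(-\lambda_0)}{\prod_{k=1}^{n+1}\Gamma(\lambda_k+1)}\int \mathrm{d}\Pi^{(n+1)}(\mathcal{F}-i0)^{\lambda_0}\prod_{k=1}^{n+1}x_k^{\lambda_k}~,
\end{equation}
where $\mathrm{d}\Pi^{(n+1)}$ is the projective measure on $x_k>0$ and $\mathcal F$ is a real homogeneous polynomial. A loop integral in $d=4-2\epsilon$ dimensions has $\lambda_0=-d/2$ and $\mathcal{F}=F+Ux_{n+1}$, with $U$ and $F$ the Symanzik polynomials.

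One step of the recursion selects a pair $\{x_i,x_j\}$ and sets $x_j=1$, $x_i=y$. Up to gamma functions, $I=\int_0^\infty\mathrm{d}y\,y^{\lambda_i}J(y)$, with
\begin{equation}\label{eq:J}
J(y)=\int_{x>0}\mathrm{d}x~x^{\lambda}\,U^{\alpha}K_\beta(F)~,\qquad K_s(v)\equiv\Gamma(-s)(v-i0)^s~.
\end{equation}
Here $x$ denotes the remaining parameters, and $\partial_vK_s=-K_{s-1}$. For a general integral~(\ref{eq:I}), we read $F=\mathcal F$, $U=1$ and $\beta=\lambda_0$. For a loop integral with $i,j\le n$, we integrate out $x_{n+1}$, which gives $\beta=\lambda_0+\lambda_{n+1}+1$ and $\alpha=\lambda_0-\beta$. Then $J$ is the loop integral in which two inverse propagators are merged into $D_j+yD_i$. In both cases $U$ has positive coefficients. As usual, the master integrals for $J$ obey differential equations in $y$ with regular singular points, and these are solved by series expansions.

When $F$ changes sign, $J$ can be singular at points $y_0>0$, and the solution has to be carried across them. Ref.~\cite{Chen:2023hmk} avoids this at the price of another scale. Chen~\cite{Chen:2025} observed that no further scale is needed if the $y$-dependent terms of $\mathcal F$ have a definite sign. For a loop integral the choice $i=n+1$ has this property, but it amounts to an auxiliary mass on line $j$. A pair of propagators generally does not have it. Hidding and Usovitsch~\cite{Hidding:2022ycg}, who introduced a recursion that merges propagators, expected a suitable contour to exist but left its determination open. Their recursion is part of {\tt AMFlow}~2.0~\cite{AMFlow2}, where it lowers the number of master integrals in a three-loop benchmark from 521 to 150. Ref.~\cite{AMFlow2} states that a systematic prescription is still lacking, and guarantees this mode only in the Euclidean region. For paths in kinematic variables, prescriptions are given in refs.~\cite{Hidding:2020ytt,Abreu:2020jxa,Henn:2026}.

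Our starting point is classical~\cite{Landau:1959fi,Eden:1966dnq,Hannesdottir:2022bmo}. At a simple pinch, the shift $m^2\to m^2-i0$ fixes the side on which the singularity is passed, and a numerator multiplies the leading singularity by its value at the pinch. We show that the branch can be recovered from the series solution itself, with no assumption that the pinch is simple.

Let $G=\sum_aG_a$ be a sum of monomials in $x$ and $y$ with positive coefficients. We define
\begin{equation}
w_a=G_a/G~,\qquad W=F/G~,\qquad W'=\partial_yW~,\qquad \Omega=U^\alpha G^\beta~.
\end{equation}
We call $G$ \emph{admissible} if $W'$ is a polynomial in $y$, $1/y$ and the weights $w_a$. Since $0\le w_a\le1$, there is then an $R>0$ such that $|W'|\le R$ for all $x>0$ and all $y$ near $y_0$. Two choices are admissible for every pair.

(A) \emph{For quadratic propagators, take $G=x_jU$.} Write $D_k=m_k^2-\sum_{e\in E_k}q_e^2$, where $q_e=c_e\cdot l+p_e$ and $l$ stands for the $L$ loop momenta. The masses and invariants are real and otherwise arbitrary. The sum over $e$ makes this class closed under merging. Put $x_e=x_k$ for $e\in E_k$. The Cauchy--Binet formula and Cramer's rule give $U$ and the stationary point $l_*$ of $\sum_kx_kD_k$ as
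\begin{equation}\label{eq:Jacobi}
U=\sum_B(\det c_B)^2\prod_{e\in B}x_e~,\qquad l_*=\sum_Bw_B\,l_B~.
\end{equation}
Here $B$ runs over the sets of $L$ independent $c_e$, $w_B$ is the weight of the corresponding term of $U$, and $l_B$ solves $q_e=0$ for $e\in B$. This is Jacobi's formula for least squares (see, e.g., ref.~\cite{Chan:1992}). We have $F/U=\sum_kx_kD_k(l_*)$. By stationarity, $W'=D_i(l_*)$, which is a polynomial in the weights.

(B) \emph{For any real $F$, take a $G$ that contains every monomial of $F$.} Then $W$ is linear in the weights, and $y\partial_yw_a$ is a polynomial in them. This covers linear propagators as well. If the family has a Euclidean point, by which we mean a point where all coefficients of $F$ are positive, we can take $G$ to be $F$ at that point.

For $\nu=0,1,2,\ldots$ we define
\begin{equation}\label{eq:Jnu}
J_\nu(y)=(-\partial_y)^\nu\int_{x>0}\mathrm{d}x~x^\lambda\,\Omega\,K_{\beta+\nu}(W)~,\qquad J_0=J~.
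\end{equation}
In the Schwinger representation, a numerator $D_i$ acts as $-\partial/\partial x_i=-x_j^{-1}\partial_y$, and each factor $x_j^{-1}$ raises $\beta$ by one. Thus, in case (A), $J_\nu$ is the merged integral with the numerator $D_i^\nu$. It belongs to the same IBP family as $J$.

With $t=y-y_0$, these integrals have expansions
\begin{equation}\label{eq:exp}
J_\nu\sim\text{(smooth)}+\sum_\mu\Big[(t-i0)^\mu\,c^+_{\mu,\nu}\big(\log(t-i0)\big)+(t+i0)^\mu\,c^-_{\mu,\nu}\big(\log(t+i0)\big)\Big]~.
\end{equation}
The $c^\pm_{\mu,\nu}$ are polynomials, taken without constant term when $\mu=0,1,2,\ldots$. The solution at $t<0$ gives only one combination of $c^+$ and $c^-$, which is why the branch is unknown. The dependence on $\nu$ separates the two.

{\it Result 1. Let $G$ be admissible. For each $\mu$ there are distributions $\sigma^\pm_\mu$ in a real variable $u$, with values in polynomials in the logarithm, such that
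\begin{equation}\label{eq:moments}
c^\pm_{\mu,\nu}=\langle\sigma^\pm_\mu,u^\nu\rangle\quad\text{for all }\nu\ge0~,\qquad \operatorname{supp}\sigma^+_\mu\subset[0,R]~,\qquad\operatorname{supp}\sigma^-_\mu\subset[-R,0]~.
\end{equation}
Both supports lie in the closure of the range of $W'$.}

Eqs.~(\ref{eq:exp}) and (\ref{eq:moments}) are proved in Appendix~\ref{app:one}. They contain the criterion of ref.~\cite{Chen:2025}. Indeed, if all the $y$-dependent terms of $\mathcal F$ are positive, then $G=\partial_y\mathcal F|_{y=1}$ is admissible and $W'$ has a positive lower bound. Hence $\sigma_\mu^-=0$, and the branch is $y-i0$. The negative case is analogous. Without definiteness, we have the following rule, proved in Appendix~\ref{app:two}.

{\it Result 2. Let $G$ be admissible, and replace $F$ by $F+\eta G$ with $\eta$ real. For all but finitely many $\eta$, each point $y_0>0$ at which $J$ is singular has a number $u_0\neq0$ such that all the $\sigma_\mu^\pm$ are supported at $u_0$. The physical branch is $y-i0\operatorname{sgn}u_0$. For all but countably many $\eta$,
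\begin{equation}\label{eq:ratio}
u_0=\frac{\text{coefficient of }|t|^\mu\log^p|t|\text{ in }\partial_yJ}{\text{coefficient of }|t|^\mu\log^p|t|\text{ in }\partial_\eta J}~.
\end{equation}
Here one may use either side of $y_0$, and any nonanalytic term of $\partial_yJ$ whose exponent is lowest among the nonanalytic exponents that differ from it by integers.}

The derivative $\partial_\eta J=-\int\mathrm{d}x\,x^\lambda U^\alpha G\,K_{\beta-1}(F+\eta G)$ is a sum of integrals with shifted indices. It is reduced at the numerical value of $\eta$, so neither a new scale nor a new family appears. In case (A), $\eta$ shifts $m_j^2$, and eq.~(\ref{eq:ratio}) compares one integral with and without the numerator $D_i$. Only this one mass has to be generic. In case (B) with a Euclidean point, $\eta$ moves the kinematics along a straight line within the family. The rule then holds for almost all real kinematics, massless lines included. Property (B) survives merging and restriction to subsectors. Hence, if boundary values are taken at regular points as in ref.~\cite{Hidding:2022ycg}, the rule applies at every step of the recursion.

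At exceptional kinematics, $\sigma_\mu^+$ and $\sigma_\mu^-$ can both be present. Put $\ell=\log|t|$. We write the terms of $J_\nu$ with exponent $\mu$ as $|t|^\mu a_\nu(\ell)$ for $t<0$ and as $t^\mu b_\nu(\ell)$ for $t>0$. We also put $\Theta=\pi(\mu+\partial_\ell)$, which reduces to $\pi\mu$ when there are no logarithms.

{\it Result 3. For admissible $G$ and each $\mu$, there is an $N_\mu$ such that, for $\nu>N_\mu$,
\begin{equation}\label{eq:conn}
b_\nu=\cos\Theta\;a_\nu+i\sum_{k=0}^\infty\frac{1}{4^k}\binom{2k}{k}\sum_{p=0}^k\binom{k}{p}\frac{(-1)^p}{R^{2p+1}}\,\sin\Theta\;a_{\nu+2p+1}~.
\end{equation}
If $u=0$ lies in neither support, this holds for all $\nu\ge0$, the series converges geometrically, and the data at $t<0$ determine the whole expansion~(\ref{eq:exp}). This is the case whenever $I$ has no Landau singularity over $y_0$.}

In case (A), the last condition means that the equations $x_kD_k=0$ (for all $k$) and $\sum_kx_k\,\partial D_k/\partial l=0$ have no real solution with $x\ge0$, $x\ne0$ and $x_i=y_0x_j$. In case (B), it concerns the faces of the Newton polytope of $G$ in $x$, the polytope itself included. It means that the part of $F$ on a face never vanishes together with its first $x$ and $y$ derivatives at $x>0$, $y=y_0$. Appendix~\ref{app:three} shows that these conditions remove $u=0$ from the supports. It also shows, in case (A), that the absence of Landau solutions passes to the boundary integrals at all but finitely many $y$. So a massive integral off its Landau singularities can be computed with any sequence of pairs, even if its masses are equal.

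To derive eq.~(\ref{eq:conn}), put $\sigma=e^{-i\Theta}\sigma_\mu^++e^{i\Theta}\sigma_\mu^-$. The smooth part of $J_\nu$ satisfies eq.~(\ref{eq:conn}) trivially, because $\sin\Theta$ annihilates it. For the rest, Result 1 gives
\begin{equation}
a_\nu=\langle\sigma,u^\nu\rangle~,\qquad b_\nu=\langle\sigma_\mu^++\sigma_\mu^-,u^\nu\rangle~.
\end{equation}
Let $N_\mu$ bound the orders of $\sigma^\pm_\mu$. A compactly supported distribution of order $N$ annihilates any $C^N$ function whose derivatives up to order $N$ vanish on its support (Theorem 2.3.3 of ref.~\cite{Hormander}). For $\nu>N_\mu$ this gives $\langle\sigma_\mu^\pm,u^\nu\operatorname{sgn}u\rangle=\pm\langle\sigma_\mu^\pm,u^\nu\rangle$, and therefore
\begin{equation}\label{eq:sgn}
b_\nu=\cos\Theta\;a_\nu+i\sin\Theta\;\langle\sigma,u^\nu\operatorname{sgn}u\rangle~.
\end{equation}
We now insert $\operatorname{sgn}v=\sum_k4^{-k}\binom{2k}{k}v(1-v^2)^k$ with $v=u/R$. After multiplication by $v^\nu$, the $k$-th term has a $C^{N_\mu}$ norm of order $k^{-(\nu+2-N_\mu)/2}$ on $|v|\le6/5$. These norms are summable, and eq.~(\ref{eq:conn}) follows. If the supports avoid $0$, eq.~(\ref{eq:sgn}) holds for every $\nu$, and near the supports the series converges geometrically with all its derivatives. In that case $\sigma_\mu^\pm$ is the restriction of $e^{\pm i\Theta}\sigma$ to $\pm u>0$. For $\mu=0,1,2,\ldots$ it suffices to know $\partial_\ell\sigma$, since $\sigma_\mu^\pm$ has no constant term.

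When the supports are finite sets that avoid $0$, $\operatorname{sgn}u$ in eq.~(\ref{eq:sgn}) can be replaced by an interpolating polynomial. The formula is then a finite sum.

We illustrate the method on four integrals with unit propagator powers, using choice (A) and $y=x_1/x_2$. The outcomes are collected in Tab.~\ref{tab:ex}. By Appendix~\ref{app:three}, the supports contain only values that $D_1$ takes on solutions of the Landau equations of the merged integral.

\begin{table}[h]
\centering
\begin{tabular}{clccl}
\hline
 & integral & $y_0$ & support & continuation\\
\hline
a & $L$-loop banana above threshold & $y_\pm$ & ~$\{1-1/y_\pm\}$~ & $y\mp i0$\\
b & massive box & $1$ & $\{-2,2\}$ & eq.~(\ref{eq:sgn}); no contour exists\\
c & massless triangle & $1$ & $[-1,0]$ & $y+i0$\\
d & bubble at threshold & $1$ & $\{0\}$ & new boundary value needed\\
\hline
\end{tabular}
\caption{Supports of $\sigma^\pm_\mu$ and the resulting continuation for the four examples.}
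\label{tab:ex}
\end{table}

(a) Take the $L$-loop banana with unit masses and momentum $P$. A pinch puts the other $L-1$ lines on shell. This leaves the energy $E=\sqrt{P^2}-L+1$, of which lines 1 and 2 carry $E/(1+y)$ and $Ey/(1+y)$. The condition $D_2+yD_1=0$ becomes $(1+y)^2=E^2y$. For $E>2$ it has roots $y_-<1<y_+$, at which $D_1=1-1/y_\pm$. The contour passes above $y_-$ and below $y_+$.

(b) Take the box with unit masses, three light-like legs, one leg with $P^2>16$, and both channel invariants equal to 8. This is a physical decay configuration, with $F=(\sum_kx_k)^2-8x_1x_3-8x_2x_4-P^2x_3x_4$. Each of $x_1,\ldots,x_4$ multiplies terms of both signs, so no pair of propagators meets the criterion of ref.~\cite{Chen:2025}. At $x_2=1$ and $x_1=1+t$,
\begin{equation}
F=(x_3+x_4-2)^2-P^2x_3x_4+t\,(4-6x_3+2x_4)+t^2~.
\end{equation}
The only pinches at $t=0$ are $(x_3,x_4)=(0,2)$ and $(2,0)$. Near the first, $W\simeq2t+(x_3+x_4-2)^2/4-P^2x_3/2$. The second follows from $x_3\leftrightarrow x_4$ and $t\to-t$. The two local integrations give the leading singularity
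\begin{equation}
J_\nu\simeq C\left[2^\nu(t-i0)^\mu+(-2)^\nu(-t-i0)^\mu\right]~,\qquad\mu=-\tfrac12-\epsilon~,\qquad C=-\frac{4^{\lambda_0+1}2^\mu\sqrt\pi\,\Gamma(-\mu)}{P^2}~.
\end{equation}
Thus $b_0=a_0=C(1+e^{-i\pi\mu})\neq0$. The two contours would give $e^{\pm i\pi\mu}a_0$, so both are wrong. On the support, $\operatorname{sgn}u=u/2$, and eq.~(\ref{eq:sgn}) reads $b_0=a_0\cos\pi\mu+\frac i2a_1\sin\pi\mu$. With $a_1=2C(e^{-i\pi\mu}-1)$, this is the correct value. Hence the contour expected in ref.~\cite{Hidding:2022ycg} exists under the conditions of Result 2, but not always.

(c) For the massless triangle with $F=x_3(x_2-x_1)$, the exponent is $\mu=-1-\epsilon$. The substitution $z=x_3/(2+x_3)$ gives $a_\nu\propto\int_0^1\mathrm{d}z\,z^{-1-\epsilon}(1-z)^{-\epsilon}(-z)^\nu$. The support is an interval that reaches $0$.

(d) The bubble with unit masses and $P^2=4$ lies on a Landau singularity. Here $J=\Gamma(\epsilon)|t|^{-2\epsilon}(1+y)^{2\epsilon-2}$ and $J_\nu=O(|t|^{\nu-2\epsilon})$. At $\mu=-2\epsilon$, eq.~(\ref{eq:conn}) would give $b_0=a_0\cos\pi\mu$, whereas $b_0=a_0$. So the restriction to $\nu>N_\mu$ cannot be dropped in general.

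The last example marks the limit of the method. When a support reaches $u=0$, eq.~(\ref{eq:conn}) fixes the solution at $t>0$ only up to a solution whose $J_\nu$ vanish at $y_0$ to an order that tends to infinity with $\nu$. Example (c) has no such solution, since it has one master integral and all $a_\nu$ are nonzero. Example (d) has one, and it must be fixed by a boundary value at a regular point beyond $y_0$. Terms $\delta^{(p)}(t)$ are also undetermined when a support reaches $0$, although they are absent for generic indices. We give no bound on $N_\mu$. We also note that eq.~(\ref{eq:ratio}) does not itself detect an exceptional $\eta$, and that in case (B) the $J_\nu$ in eq.~(\ref{eq:conn}) have $G$ as an extra denominator. The method has not been implemented, and we report no timings.

In summary, the definiteness condition is not needed to fix the physical branch. For a generic mass, or for generic kinematics in a family with a Euclidean point, eq.~(\ref{eq:ratio}) gives the contour for any pair from the same differential equations and one further reduction. When singularities with opposite prescriptions coincide and $I$ has no Landau singularity there, eq.~(\ref{eq:conn}) gives the continuation that no contour provides.

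\appendix

\section{Proof of Result 1}\label{app:one}

\emph{Regularization.} Let $w$ collect the weights of $G$ and the similarly defined weights of $U$. We call a smooth function $h(y,w)$ a \emph{multiplier}. With $\theta_k=x_k\,\partial/\partial x_k$, we have $\theta_kw_a=w_a(n_a-\sum_bn_bw_b)$, where $n_a$ is the degree of $G_a$ in $x_k$. The same formula holds for $y\partial_y$. Hence $\theta_k$ and $\partial_y$ map multipliers to multipliers. The functions $W'$, $\partial_y\log\Omega$ and $\theta_k\log\Omega$ are multipliers.

By Hironaka's theorem~\cite{Hironaka}, the $(x,y)$ space is birational to a compact real analytic manifold $X$ with two properties. First, $x_k$, $y$, $W$ and $w$ extend to smooth maps to $\mathbb{RP}^1$. Second, in suitable local coordinates $z$, each of $x_k$, $t$, $U$, $G$, $W$ and the Jacobian is a Laurent monomial times a nonvanishing function. We keep $y$ near $y_0$. The weights are bounded on the integration domain, so multipliers are smooth near its closure in $X$.

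In each orthant of a chart that lies in this domain, the densities
\begin{equation}
\omega=x^\lambda\,\Omega\,\mathrm{d}x\,\mathrm{d}y~,\qquad T=(W-i0)^\beta\,\omega
\end{equation}
are smooth functions times $\prod_a|z_a|^{s_a}$, with $s_a$ affine in the indices $(\lambda,\alpha,\beta)$. They therefore extend to distributions on $X$ that are meromorphic in the indices, as in ref.~\cite{Atiyah}. If $s_a$ is independent of the indices, all the $x_k$ are finite and nonzero along the corresponding divisor. Such an $s_a$ comes from the Jacobian and is nonnegative. To justify integration by parts, insert $\prod_k[x_k/(1+x_k)^2]^\zeta$. All integrals then converge for $\operatorname{Re}\zeta\gg\operatorname{Re}\beta\gg0$, and the resulting identities continue to $\zeta=0$.

We approach the physical indices along a generic line with parameter $\delta$ and keep the $\delta^0$ term. In the absence of unregulated divergences, this is the dimensionally regularized value. Each $\Gamma(-\beta-k)$ has at most a simple pole in $\delta$, so the same finitely many Laurent coefficients of $T$ occur for all $k$. Let $N$ bound their orders as distributions.

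For a multiplier $h$ supported near $y=y_0$ and a smooth function $f$ on $\mathbb{RP}^1$, we define
\begin{equation}
[h,f]_k(\xi)=\int\omega\,e^{i\xi t}\,h\,f(W)\,K_{\beta+k}(W)~.
\end{equation}
With $\dot f=\mathrm{d}f/\mathrm{d}W$, integration by parts in $y$ gives
\begin{equation}\label{eq:ibp}
-i\xi\,[h,f]_k=[\partial_yh+h\,\partial_y\log\Omega,\,f]_k+[hW',\dot f]_k-[hW',f]_{k-1}~.
\end{equation}
We call a function \emph{negligible} if it decreases faster than every power of $|\xi|$.

\emph{Step 1: bounds.} Suppose that $f$ vanishes near $W=0$. Since $K_{s-1}(W)=-sK_s(W)/W$, every term on the right of eq.~(\ref{eq:ibp}) is again of the form $[\tilde h,\tilde f]_k$, with $\tilde f$ vanishing near $0$. All such terms are bounded by the same power of $|\xi|$, given by the order of $W^kT$. Iteration shows that $[h,f]_k$ is negligible. We may thus replace $f=1$ by a compactly supported cutoff $\chi$ that equals 1 near $0$.

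Now apply eq.~(\ref{eq:ibp}) $k$ times to $[h,\chi]_k$. This writes $\xi^k[h,\chi]_k$ as a sum of terms with subscripts between $0$ and $k$ and with compactly supported $f$. Apart from its gamma function, each term is $T$ applied to a smooth function times $e^{i\xi t}$. Hence
\begin{equation}\label{eq:bound}
[h,\chi]_k=O(|\xi|^{N-k})~.
\end{equation}

\emph{Step 2: expansion.} For smooth $\psi$ supported near $t=0$,
\begin{equation}\label{eq:osc}
T(\psi e^{i\xi t})\sim\sum_\mu|\xi|^{-\mu-1}\,\gamma^\pm_\mu(\psi;\log|\xi|)~,\qquad\xi\to\pm\infty~.
\end{equation}
Here $\mu$ runs over finitely many increasing arithmetic progressions, and $\gamma_\mu^\pm$ is a polynomial in $\log|\xi|$ whose coefficients are distributions in $\psi$. This is the standard expansion of an oscillatory integral~\cite{AGV}, and we recall the argument. For an integer $Q>N+1$, the formula
\begin{equation}
e^{i\xi t}=\sum_{p<Q}\frac{(i\xi t)^p}{p!}+\frac1{2\pi i}\int_{\operatorname{Re}s=\frac12-Q}\mathrm{d}s~\Gamma(s)\,(-i\xi t)^{-s}
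\end{equation}
converges in $C^N$. In a chart we can take $t$ to be a monomial up to sign. Integration by parts in $z$ then shows that, on each orthant, $T(\psi|t|^{-s})$ is meromorphic in $s$ and decreases rapidly in vertical strips. Its poles have bounded order and lie on finitely many progressions. Its Laurent coefficients depend continuously on finitely many derivatives of $\psi$. Moving the contour to the right gives eq.~(\ref{eq:osc}). For generic indices, $T(\psi|t|^{-s})$ is regular at $s=0,-1,\ldots$, and the poles of $\Gamma(s)$ cancel the Taylor polynomial. No $\mu$ is then a negative integer, so there are no terms $\delta^{(p)}(t)$.

For $\xi\neq0$, the Fourier transform of $(t\mp i0)^\mu$ equals $2\pi e^{\mp i\pi\mu/2}|\xi|^{-\mu-1}/\Gamma(-\mu)$ if $\pm\xi>0$, and vanishes otherwise. Its $\mu$ derivatives give the transforms of the logarithmic terms. Thus an expansion of the form~(\ref{eq:osc}) is equivalent to one of the form~(\ref{eq:exp}), and $c^\pm_\mu$ is obtained from $\gamma^\pm_\mu$ by a fixed invertible linear map.

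\emph{Step 3: the sign.} Suppose that $W'\ge g>0$ on the support of $h$. We show that $[h,\chi]_k$ is negligible as $\xi\to-\infty$. Solving eq.~(\ref{eq:ibp}) for its last term, we can raise $k$ by any fixed amount at the cost of a fixed power of $\xi$. So we may assume that the real part of $s=\beta+k$ exceeds the order $N'$ of $\omega$. We write
\begin{equation}
K_s(W)=e^{-i\pi s/2}\int_1^\infty\mathrm{d}r~r^{-s-1}e^{-irW}+(\text{entire function of }W)~,
\end{equation}
where the integral converges in $C^{N'}$. The entire part is negligible by repeated integration by parts in $y$. In the other part the phase is $\xi t-rW$, and for $\xi<0$ its $y$ derivative satisfies $|\xi-rW'|\ge|\xi|+gr$. After $p$ integrations by parts in $y$, the amplitude and all its derivatives on $X$ are $O((|\xi|+r)^{-p})$. Applying $\omega$ costs at most a factor $(|\xi|+r)^{N'}$. Since $p$ is arbitrary, the claim follows. In the same way, $[h,\chi]_k$ is negligible as $\xi\to+\infty$ if $W'\le-g$ on the support of $h$.

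\emph{Step 4: moments.} Taylor expansion in a formal variable $\tau$ gives
\begin{equation}
\sum_\nu\frac{\tau^\nu}{\nu!}\Big(-\frac{\partial_y}{r}\Big)^\nu\big(\Omega e^{-rW}\big)=\big(\Omega e^{-rW}\big)\Big|_{y\to y-\tau/r}=\Omega\,e^{-rW}e^{\tau W'}\sum_{k\ge0}r^{-k}\sum_{p=k}^{2k}h_{kp}\,\tau^p~.
\end{equation}
The $h_{kp}$ are polynomials in the $y$ derivatives of $W'$ and $\log\Omega$, so they are multipliers. The functions $r^{-k}e^{-rW}$ and $K_{\beta+k}(W)$ obey the same rule under $\partial_W$. Comparing powers of $\tau$, we get, for $q(u)=u^\nu$,
\begin{equation}
(-\partial_y)^\nu\big[\Omega K_{\beta+\nu}(W)\big]=\Omega\sum_{k\ge0}K_{\beta+k}(W)\sum_{p=k}^{2k}h_{kp}\,q^{(p)}(W')~.
\end{equation}
Let $\varphi(t)$ be a cutoff that equals 1 near $0$. Up to negligible terms, the Fourier transform of $\varphi J_\nu$ is $\sum_{k,p}[\varphi h_{kp}\,q^{(p)}(W'),\chi]_k$. Step 2 now gives eq.~(\ref{eq:exp}).

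By eq.~(\ref{eq:bound}), only $k\le N+1+\operatorname{Re}\mu$ contribute to the exponent $\mu$, whatever the value of $\nu$. The coefficient of this exponent is thus a fixed finite sum. It makes sense for every smooth $q$, and by Step 2 it defines a distribution in $q$. This distribution is supported in the closure of the range of $W'$. By Step 3, it is supported on $u\ge0$ for $\xi\to+\infty$ and on $u\le0$ for $\xi\to-\infty$. This proves eq.~(\ref{eq:moments}).

\section{Proof of Result 2}\label{app:two}

The replacement $F\to F+\eta G$ changes $W$ into $W+\eta$ and leaves $\Omega$ and $W'$ unchanged. By eq.~(\ref{eq:Jnu}),
\begin{equation}\label{eq:eta}
\partial_\eta J_{\nu+1}=\partial_yJ_\nu~.
\end{equation}
We construct $X$ with $\eta$ as an additional variable. Its divisors cut it into finitely many smooth semialgebraic strata. By Sard's theorem, the critical values of $(y,\eta)$ on these strata lie on an algebraic curve $\Delta(y,\eta)=0$, with $\Delta$ square-free. Off this curve, $y$, $\eta$ and the equations of the divisors are part of a coordinate system, so every $J_\nu$ is smooth there.

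We resolve once more, so that $\Delta$ is also locally a monomial. We then discard finitely many values of $\eta$: the critical values of $\eta$ on the new strata, the values for which $\Delta=\partial_y\Delta=0$ has a solution, and the zeros of $\mathrm{d}y_0/\mathrm{d}\eta$ on the nonconstant branches $y_0(\eta)$ of the curve. Near a remaining point of the curve, $t=y-y_0(\eta)$ equals $\Delta$ times a nonvanishing function, and $\eta$ is a coordinate independent of the divisors. Appendix~\ref{app:one} therefore applies with $\eta$ as a smooth parameter. The coefficients $\gamma^\pm_{\mu,\nu}$ of the Fourier transform of $\varphi J_\nu$ are smooth in $\eta$, and the expansion can be differentiated term by term. By eq.~(\ref{eq:bound}), they vanish for all $\nu$ when $\operatorname{Re}\mu<-N-1$.

Since $\partial_\eta|_y=\partial_\eta|_t-(\mathrm{d}y_0/\mathrm{d}\eta)\,\partial_t$, eq.~(\ref{eq:eta}) becomes
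\begin{equation}
\gamma^\pm_{\mu,\nu}+\frac{\mathrm{d}y_0}{\mathrm{d}\eta}\,\gamma^\pm_{\mu,\nu+1}=\pm i\,\partial_\eta\gamma^\pm_{\mu-1,\nu+1}~.
\end{equation}
If $y_0$ is constant, induction on $\mu$ shows that all the coefficients vanish, and $J$ is smooth at $y_0$. Otherwise, put $u_0=-(\mathrm{d}y_0/\mathrm{d}\eta)^{-1}$. The same induction shows that $\gamma^\pm_{\mu,\nu}$ is $u_0^\nu$ times a polynomial in $\nu$. These are the moments of a finite combination of derivatives of $\delta(u-u_0)$. A compactly supported distribution is determined by its moments, so $\sigma_\mu^\pm$ is supported at $u_0$. By Result 1, $\sigma_\mu^-=0$ if $u_0>0$, and $\sigma_\mu^+=0$ if $u_0<0$. This proves the first part. If $\Delta$ is taken to include the curves of all the subsectors, the contour is the same for all master integrals.

For eq.~(\ref{eq:ratio}), we also discard every $\eta$ at which some coefficient of some $c^\pm_{\mu,0}$ vanishes while its $\eta$ derivative does not. Such zeros are isolated, so there are countably many of them. We have
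\begin{equation}
\partial_\eta J=u_0^{-1}\,\partial_yJ+\partial_\eta J\big|_t~.
\end{equation}
Let $\mu$ be as in Result 2. Then $c^\pm_{\mu,0}=0$, since otherwise $\partial_yJ$ would have a nonanalytic term with exponent $\mu-1$. Such a term would be visible on both sides of $y_0$, because only one of the two signs is present. By our choice of $\eta$, also $\partial_\eta c^\pm_{\mu,0}=0$. The last term therefore has no nonanalytic part with exponent $\mu$, and eq.~(\ref{eq:ratio}) follows.

\section{Supports and Landau equations}\label{app:three}

In case (A), let $S=\sum_{k=1}^nx_k$ and add the $\hat x_k=x_k/S$ to the weights. In case (B), let $S=1$. In both cases $V=W/S$ is a multiplier, and so is $Z=V^2+\sum_{k\ne i,j}(\theta_kV)^2$. Where $Z\neq0$,
\begin{equation}
\partial_y(V-i0)^s=\frac{\partial_yV}{Z}\Big[sV+\sum_{k\ne i,j}(\theta_kV)\,\theta_k\Big](V-i0)^s~.
\end{equation}
Suppose that $Z$ has a positive lower bound on the support of $h$. We write $K_s(W)=S^sK_s(V)$, use this identity, and integrate by parts in the $x_k$. The result is $\xi\,[h,1]_k=[\tilde h,1]_k$, where $\tilde h$ is a multiplier supported within the support of $h$. Iteration shows that $[h,1]_k$ is negligible. Now consider the closure of the set of values of $(y,w)$, which is compact. By Step 4, the supports of $\sigma_\mu^\pm$ contain only values of $W'$ at points of this closure with $y=y_0$ and $Z=0$.

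In case (A), $V=\sum_k\hat x_kD_k(l_*)$ and $\theta_kV=\hat x_k(D_k(l_*)-V)$. By eq.~(\ref{eq:Jacobi}), $l_*$ extends continuously to the closure and remains stationary there. So $Z=0$ means that $\hat x_kD_k=0$ for $k\ne i,j$ and $\hat x_j(D_j+y_0D_i)=0$. These are the Landau equations of the merged integral. If also $W'=D_i=0$, we obtain a solution of the Landau equations of $I$ with $\hat x_i=y_0\hat x_j$.

In case (B), every limit of the weights of $G$ consists of the weights of a face of its Newton polytope, evaluated at a positive point. This is the orbit decomposition of the nonnegative part of a toric variety~\cite{Fulton}. The equations $Z=W'=0$ then say that the part of $F$ on that face vanishes with its first $x$ and $y$ derivatives. This completes the proof of Result 3.

Finally, suppose in case (A) that the Landau equations of $I$ have no real solution with $x\ge0$ and $x\neq0$. The corresponding solutions $(y,x,l)$ for the merged integral form a semialgebraic set. We split it into finitely many connected smooth strata on which each $x_k$ is either zero or positive. The sum $\sum_kx_kD_k$ vanishes on each stratum, and its differential there reduces to $x_jD_i\,\mathrm{d}y$. We have $x_jD_i\neq0$, since otherwise the point would solve the equations of $I$. Hence $y$ is constant on each stratum. The merged integral thus has no Landau solution at all but finitely many $y$, and Result 3 applies again at the next step of the recursion.

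\begin{thebibliography}{99}

\bibitem{Chen:2024xwt} W.~Chen, Semi-automatic calculations of multi-loop Feynman amplitudes with AmpRed, Comput. Phys. Commun. {\bf 312}, 109607 (2025), arXiv:2408.06426.

\bibitem{Chen:2023hmk} W.~Chen, M.-x.~Luo, T.-Z.~Yang, and H.~X.~Zhu, Soft theorem to three loops in QCD and $\mathcal N=4$ super Yang-Mills theory, JHEP {\bf 01} (2024) 131, arXiv:2309.03832.

\bibitem{Chetyrkin:1981qh} K.~G.~Chetyrkin and F.~V.~Tkachov, Nucl. Phys. B {\bf 192}, 159 (1981).

\bibitem{Laporta:2000dsw} S.~Laporta, Int. J. Mod. Phys. A {\bf 15}, 5087 (2000), arXiv:hep-ph/0102033.

\bibitem{Kotikov:1990kg} A.~V.~Kotikov, Phys. Lett. B {\bf 254}, 158 (1991).

\bibitem{Gehrmann:1999as} T.~Gehrmann and E.~Remiddi, Nucl. Phys. B {\bf 580}, 485 (2000), arXiv:hep-ph/9912329.

\bibitem{Chen:2025} W.~Chen, An improvement of AmpRed: Analytic continuation of complex integrals, arXiv:2505.13540.

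\bibitem{Hidding:2022ycg} M.~Hidding and J.~Usovitsch, Feynman parameter integration through differential equations, Phys. Rev. D {\bf 108}, 036024 (2023), arXiv:2206.14790.

\bibitem{AMFlow2} R.-J.~Huang, X.~Liu, and Y.-Q.~Ma, AMFlow 2.0: significant algorithmic and software improvements for Feynman integral evaluation, arXiv:2607.08477.

\bibitem{Hidding:2020ytt} M.~Hidding, Comput. Phys. Commun. {\bf 269}, 108125 (2021), arXiv:2006.05510.

\bibitem{Abreu:2020jxa} S.~Abreu, H.~Ita, F.~Moriello, B.~Page, W.~Tschernow, and M.~Zeng, JHEP {\bf 11} (2020) 117, arXiv:2005.04195.

\bibitem{Henn:2026} J.~M.~Henn, UNICA: Bootstrapping Feynman integrals from differential equations, arXiv:2612.49138.

\bibitem{Landau:1959fi} L.~D.~Landau, Nucl. Phys. {\bf 13}, 181 (1959).

\bibitem{Eden:1966dnq} R.~J.~Eden, P.~V.~Landshoff, D.~I.~Olive, and J.~C.~Polkinghorne, {\it The Analytic S-Matrix} (Cambridge University Press, 1966).

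\bibitem{Hannesdottir:2022bmo} H.~S.~Hannesdottir and S.~Mizera, {\it What is the $i\varepsilon$ for the S-matrix?} (Springer, 2023), arXiv:2204.02988.

\bibitem{Chan:1992} J.-K.~Chan, A novel interpretation of least squares solution, Int. J. Math. Math. Sci. {\bf 15}, 41 (1992).

\bibitem{Hormander} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, 2nd ed. (Springer, 1990).

\bibitem{Hironaka} H.~Hironaka, Ann. Math. {\bf 79}, 109 and 205 (1964).

\bibitem{Atiyah} M.~F.~Atiyah, Resolution of singularities and division of distributions, Commun. Pure Appl. Math. {\bf 23}, 145 (1970).

\bibitem{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade, and A.~N.~Varchenko, {\it Singularities of Differentiable Maps}, Vol.~II (Birkh\"auser, 1988), Ch.~7.

\bibitem{Fulton} W.~Fulton, {\it Introduction to Toric Varieties} (Princeton University Press, 1993), Secs.~4.1 and 4.2.

\end{thebibliography}

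\end{document}
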